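\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\les}{\lesssim}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\ul}{u_{\mathrm{lin}}}

\title[A Decaying Supersolution]{A Decaying Supersolution for the Wave Equation and Scattering of Large Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beceanu and Soffer constructed global solutions of the semilinear wave equation on $\R^{3+1}$ that stay below a stationary profile $Q(|x|)$. We observe that $Q(\max(|x|,t))$ is a supersolution, so these solutions also decay in time. This gives a short proof of their theorem, the same for both signs of the nonlinearity, and removes the symmetry assumption from the focusing scattering result.
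\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of the main theorem of Beceanu and Soffer \cite{BS}, on large global solutions of the wave equation with a power nonlinearity. The proof rests on one explicit supersolution. For completeness we also prove the other statement designated a main result in \cite{BS}, an independent proposition about Nirenberg's equation.

\subsection{Monomial nonlinearity}
Consider real-valued solutions on $\R^{3+1}$ of
\begin{equation}\label{eq}
u_{tt}-\Delta u=\pm F(u),\quad F(u)=|u|^Nu,\quad u(0)=u_0,\quad u_t(0)=u_1,
\end{equation}
where $N>2$ and the upper sign is the focusing one. We understand \eqref{eq} in its Duhamel form \eqref{mild}. Write $\vec u=(u,u_t)$ and $\HH^s=\dot H^s\times\dot H^{s-1}$. The critical exponent is $s_c=3/2-2/N$, so the energy
$$
E[u]=\int_{\R^3}\frac{u_t^2+|\nabla u|^2}{2}\mp\frac{|u|^{N+2}}{N+2}\,dx
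$$
lies below the critical regularity when $N>4$. The focusing equation has the singular stationary solution $C_N|x|^{-\beta}$, where
$$
\beta=2/N\in(0,1),\qquad C_N^N=\beta(1-\beta)=2(N-2)/N^2 .
$$
For $\alpha>0$ put $Q(r)=C_N(\alpha+r)^{-\beta}$ and $Q(x)=Q(|x|)$.

We recall the work closest to ours. Comparison arguments based on the positivity of the fundamental solution go back to Keller \cite{Kel}. John \cite{Joh} and Asakura \cite{Asa} obtained small global solutions by iterating in weighted $L^\infty$ spaces. Kumlin \cite{Kum} proved global existence by sub- and supersolutions, for powers with a time-dependent coefficient and data bounded by a Lane--Emden solution. Other classes of large supercritical solutions appear in \cite{KS}, \cite{BS0}, and \cite{DWZ}. In particular, Krieger and Schlag \cite{KS} glue self-similar solutions continuously along the light cone. Our supersolution is glued along the same cone.

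The following statement contains \cite[Theorem 1.18]{BS}.

\begin{theorem}[Main result]\label{main}
Let $N>2$ and $\alpha>0$, and take either sign in \eqref{eq}. Suppose that $u_0$, $u_1$ tend to zero at infinity and that their distributional derivatives satisfy
\begin{equation}\label{hyp}
|\Delta u_0|+|\nabla u_1|\le Q^{N+1}\quad\text{a.e.}
\end{equation}
\begin{enumerate}
\item[i.] Equation \eqref{eq} has a global solution $u$, unique among functions bounded on bounded time intervals, and
\begin{equation}\label{decay}
|u(x,t)|\le \frac{C_N}{(\alpha+\max(|x|,|t|))^{2/N}}\le Q(x)\le C_N\alpha^{-2/N}.
\end{equation}
\item[ii.] One has $\|\vec u(t)\|_{\dot B^{s_c}_{2,\infty}\times\dot B^{s_c-1}_{2,\infty}}\les\jt$. Let $s>-1/2$, with $s<N+2$ unless $N$ is an even integer. If $(u_0,u_1)\in\HH^s$, then $\|\vec u(t)\|_{\HH^s}\les\jt^2$, and $\|\vec u(t)\|_{\HH^s}\les\jt$ when $s\ge1/2$.
\item[iii.] If $(u_0,u_1)\in\HH^{s_c}$, then all critical Strichartz norms of $u$ are finite on bounded time intervals.
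\item[iv.] If $(u_0,u_1)\in\HH^1$, then $E[u]$ is finite and constant.
\item[v.] If $N>4$ and $(u_0,u_1)\in\HH^1$, then $u\in L^{2N}(\R^{3+1})$ and $u$ scatters in both time directions in $\HH^1\cap\HH^2\subset\HH^{s_c}$.
\end{enumerate}
\end{theorem}

In \cite{BS} the pointwise bound is $|u|\le Q$, the Besov bound is $\jt^2$, and the focusing case of part v is stated for radial data only. Two conventions left implicit in that statement are spelled out here. The decay of the data, assumed in \cite[Lemma 3.6]{BS}, excludes constants. The Sobolev bounds are argued there for $s\ge0$ by a product estimate for even $N$. For other $N$ some upper limit on $s$ is unavoidable; see Remark \ref{smooth}.

The proof in \cite{BS} compares $u$ with translates of the singular stationary solution, which gives no decay in time. Scattering is then treated by two separate arguments. The defocusing case uses the Morawetz inequality and interpolation of reversed mixed norms. The radial focusing case appeals to the theorem of Duyckaerts and Roy \cite{DR}, which rests on profile decompositions and channels of energy.

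Our new observation is that $Q(\max(|x|,t))$ is a supersolution. Its corner lies on a characteristic cone and therefore contributes nothing to the equation. With the resulting decay \eqref{decay}, scattering follows for both signs from the inequalities of Hardy, Sobolev, and H\"older. We also need no approximation by classical solutions, no theory of $[0,\infty]$-valued solutions, and no Besov product estimates. The idea of dominating the Picard iterates, the profile $Q$, and the linear bound of Lemma \ref{linear} come from \cite{BS}; everything we use from there is proved below.

\subsection{Quadratic nonlinearity}
The second result is \cite[Proposition 1.1]{BS}. It concerns Nirenberg's equation on $\R^{3+1}$,
\begin{equation}\label{nir}
u_{tt}-\Delta u=u_t^2-|\nabla u|^2,\quad u(0)=u_0,\quad u_t(0)=u_1.
\end{equation}

\begin{proposition}\label{quad}
Smooth radial data with $r((u_0)_r+|u_1|)<1$ give a global smooth solution of \eqref{nir} with $r(u_r+|u_t|)<1$. When $u_0$ is bounded, $u$ is bounded if and only if
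$$
M:=\|r(u_0)_r\|_{L^\infty}+\|ru_1\|_{L^\infty}<\infty\quad\text{and}\quad r((u_0)_r+|u_1|)\le1-\epsilon
$$
for some $\epsilon>0$. In that case $\inf u_0-\ln(1+M)\le u\le\sup u_0+\ln(1/\epsilon)$ and, with $c_0=e^{\sup u_0-\inf u_0}(1+M)/\epsilon$,
$$
r(u_r+|u_t|)\le1-1/c_0,\qquad r(|u_r|+|u_t|)\le c_0-1.
$$
\end{proposition}

Here we claim no new idea. We use Nirenberg's substitution $v=e^{-u}$ (see \cite{Kla}), as \cite{BS} does, and read all the conclusions off one formula.

Section \ref{notations} fixes notation and Section \ref{positivity} constructs the supersolution. Theorem \ref{main} is proved in Section \ref{proof} and Proposition \ref{quad} in Section \ref{nirenberg}.

\section{Notations}\label{notations}

We write $r=|x|$, $\Box=\partial_t^2-\Delta$, $\jt=(1+t^2)^{1/2}$, and $\|\cdot\|_p$ for the norm of $L^p(\R^3)$. Constants in $\les$ may depend on $N$, $\alpha$, the exponents, and the data, but not on time.

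Let $P_\lambda$, $\lambda\in2^{\mathbb Z}$, be the Littlewood--Paley projections, so that $\|f\|_{\dot B^s_{2,\infty}}=\sup_\lambda\lambda^s\|P_\lambda f\|_2$. Homogeneous norms are only applied to sums of $L^p$ functions with $p<\infty$, so there is no ambiguity modulo polynomials.

The free wave group $S(t)$ is unitary on each $\HH^s$ and commutes with $P_\lambda$. Scattering means that $S(-t)\vec u(t)$ converges. A critical Strichartz norm is a mixed norm $X=L^p_t\dot W^{\gamma,q}_x$ or $L^q_xL^p_t$ such that $\|v\|_X\les\|\vec v(0)\|_{\HH^{s_c}}$ for all free waves $v$. An example is $L^{2N}_{t,x}$.

Hypothesis \eqref{hyp} is invariant under $u_1\mapsto-u_1$, so in Sections \ref{positivity} and \ref{proof} we take $t\ge0$. Define two positive operators by
\begin{align*}
DG(x,t)&=\int_0^t\frac{\sin((t-\tau)\sqrt{-\Delta})}{\sqrt{-\Delta}}G(\tau)\,d\tau=\int_{|x-y|<t}\frac{G(y,t-|x-y|)}{4\pi|x-y|}\,dy,\\
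Kg(x,t)&=\int_{|x-y|>t}\frac{g(y)}{4\pi|x-y|}\,dy.
\end{align*}
If $\ul$ is the free wave with data $(u_0,u_1)$, then \eqref{eq} reads
\begin{equation}\label{mild}
u=\ul+w,\qquad w=\pm DF(u).
\end{equation}
Since $S(t)$ is unitary,
\begin{equation}\label{energy}
\|\vec w(t)\|_{\HH^s}\le\int_0^t\|F(u(\tau))\|_{\dot H^{s-1}}\,d\tau .
\end{equation}

For Sobolev norms of order $s>2$, and nowhere else, we use the standard Moser inequality \cite[\S\S5.3--5.4]{RS}. If $2\le\sigma<N+1$, or if $\sigma\ge2$ and $N$ is an even integer, then
\begin{equation}\label{moser}
\|F(f)\|_{\dot H^\sigma}\les\|f\|_\infty^N\|f\|_{\dot H^\sigma}
\end{equation}
for real continuous $f$ vanishing at infinity. (It is usually stated in $H^\sigma$. Scaling gives the homogeneous form for $f\in H^\sigma$. In general, apply this to $P_{>\epsilon}f$, which tends uniformly to $f$ as $\epsilon\to0$.)

\section{Positivity and a decaying supersolution}\label{positivity}

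Each of the functions $f=u_0$ and $f=Q$ tends to zero at infinity and satisfies $|\Delta f|\les r^{-1}(1+r)^{-1-\beta}$. By Liouville's theorem, $f$ is the Newtonian potential of $-\Delta f$. Splitting this potential at $|x-y|=t$ gives
\begin{equation}\label{newton}
f+D(\Delta f)=K(-\Delta f).
\end{equation}

\begin{lemma}\label{linear}
The free wave $\ul$ is continuous and $|\ul|\le K(Q^{N+1})$.
\end{lemma}

\begin{proof}
By \eqref{newton}, $\cos(t\sqrt{-\Delta})u_0=u_0+D(\Delta u_0)=K(-\Delta u_0)$. The function $u_1$ is Lipschitz and vanishes at infinity, so integration along rays gives
$$
\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}u_1(x)=\frac t{4\pi}\int_{S^2}u_1(x+t\omega)\,d\omega=-\frac t{4\pi}\int_{|x-y|>t}\frac{(y-x)\cdot\nabla u_1(y)}{|x-y|^3}\,dy.
$$
The last expression is at most $K(|\nabla u_1|)$ in absolute value. Both parts of $\ul$ are continuous, and \eqref{hyp} finishes the proof.
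\end{proof}

\begin{lemma}\label{barrier}
The function $W(x,t)=Q(\max(|x|,t))$ satisfies
$$
K(Q^{N+1})+D(W^{N+1})\le W.
$$
\end{lemma}

\begin{proof}
Since $C_N^N=\beta(1-\beta)$, differentiation gives
\begin{equation}\label{Q}
Q''=\frac{1+\beta}{1-\beta}\,Q^{N+1}\ge Q^{N+1},\qquad
-\Delta Q=\Big(1+\frac{2\alpha}{(1-\beta)r}\Big)Q^{N+1}\ge Q^{N+1}.
\end{equation}
Let $m=\max(r,t)$. On both sides of the cone $r=t$ we have $(\partial_t+\partial_r)m=1$. Therefore
$$
(\partial_t+\partial_r)(rW)=Q(m)+rQ'(m),
$$
which is again locally Lipschitz. Hence $r\Box W=(\partial_t-\partial_r)(\partial_t+\partial_r)(rW)$ has no singular part on the cone. For $t>0$, $W$ is smooth off the cone. Thus, in the sense of distributions on $\{t>0\}$,
$$
\Box W=G:=\begin{cases}Q''(t),&r<t,\\-\Delta Q(x),&r>t,\end{cases}
$$
and $G\ge W^{N+1}$ by \eqref{Q}.

The function $W-Q$ is Lipschitz, piecewise smooth, and supported in $\{r\le t\}$. It belongs to $C_tH^1\cap C^1_tL^2$, has zero Cauchy data, and solves $\Box(W-Q)=G+\Delta Q\in C_tL^2$. Duhamel's formula, \eqref{newton}, and \eqref{Q} now give
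$$
W=Q+D(\Delta Q)+DG=K(-\Delta Q)+DG\ge K(Q^{N+1})+D(W^{N+1}).
$$
The two ends of this chain are continuous, so the inequality holds everywhere.
\end{proof}

\section{Large solutions to equation \eqref{eq}}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{i. Existence and decay.} Let $u^0=0$ and $u^{n+1}=\ul\pm DF(u^n)$. These functions are continuous. If $|u^n|\le W$, then the two lemmas give
$$
|u^{n+1}|\le K(Q^{N+1})+D(W^{N+1})\le W.
$$
So $|u^n|\le W\le Q(0)$ for all $n$. Let $L$ be the Lipschitz constant of $F$ on $[-Q(0),Q(0)]$. From $\|DG(t)\|_\infty\le\int_0^t(t-\tau)\|G(\tau)\|_\infty\,d\tau$ we obtain by induction
$$
\|u^{n+1}(t)-u^n(t)\|_\infty\le Q(0)\frac{L^nt^{2n}}{(2n)!}.
$$
Hence $u^n$ converges, uniformly on bounded time intervals, to a solution with $|u|\le W$. This is \eqref{decay}. The same iteration, applied to the difference of two bounded solutions, gives uniqueness.

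We record two consequences of \eqref{decay}:
\begin{equation}\label{basic}
|F(u)|\le Q^{N+1}\in L^{3/2}\cap L^2,\qquad
\big\||u(t)|^N\big\|_q\les\jt^{3/q-2}\quad(3/2<q\le\infty).
\end{equation}

\smallskip
\emph{ii. Growth of norms.} Since $Q^{N+1}\in L^2$, the data lie in $\HH^2$, so $\|\nabla\ul(t)\|_6\les1$. Also $\|\nabla w(t)\|_2\les t$, by \eqref{energy} and \eqref{basic}. Therefore
$$
\|\nabla F(u)\|_2\les\big\||u|^N\big\|_3\|\nabla\ul\|_6+\big\||u|^N\big\|_\infty\|\nabla w\|_2\les1 .
$$
As $L^{3/2}\subset\dot H^{-1/2}$, interpolation and \eqref{energy} give
\begin{equation}\label{middle}
\|F(u(t))\|_{\dot H^{s-1}}\les1,\qquad\|\vec w(t)\|_{\HH^s}\les t\qquad(1/2\le s\le2).
\end{equation}
This proves the Sobolev bound for $1/2\le s\le2$, a range that contains $s_c$.

Since $\dot H^s\subset\dot B^s_{2,\infty}$, it also reduces the Besov bound to a bound on the data. Let $g$ be $\Delta u_0$ or $\nabla u_1$, so that $|g|\les r^{-2-\beta}$. By Bernstein's inequality,
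$$
\|P_\lambda g\|_2\les\lambda^{3/2}\|g\|_{L^1(r<1/\lambda)}+\|g\|_{L^2(r>1/\lambda)}\les\lambda^{1/2+\beta}=\lambda^{2-s_c}.
$$
Thus $(u_0,u_1)\in\dot B^{s_c}_{2,\infty}\times\dot B^{s_c-1}_{2,\infty}$, as required.

If $-1/2<s<1/2$, the data lie in $\HH^s\cap\HH^2\subset\HH^{1/2}$, so $\|u(t)\|_3\les\jt$. With $1/q=1/2-s/3<2/3$, the inequalities of Sobolev and H\"older give
$$
\|F(u)\|_{\dot H^{s-1}}\les\big\||u|^N\big\|_q\|u\|_3\les\jt.
$$
Then \eqref{energy} gives the bound $\jt^2$.

If $s>2$, use induction on $\lceil s\rceil$ and put $\sigma=\max(2,s-1)$. The data lie in $\HH^2\cap\HH^s\subset\HH^\sigma$, so $\|u(t)\|_{\dot H^\sigma}\les\jt$. By \eqref{moser} and \eqref{basic}, $F(u(t))$ is bounded in $L^2\cap\dot H^\sigma\subset\dot H^{s-1}$. Then \eqref{energy} gives the bound $\jt$.

\smallskip
\emph{iii. Strichartz norms.} On $[0,T]$ we have $w=\pm\int_0^T\mathbf 1_{t>\tau}v_\tau\,d\tau$, where $v_\tau$ is the free wave with data $(0,F(u(\tau)))$ at time $\tau$. By Minkowski's inequality and \eqref{middle},
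$$
\|\mathbf 1_{[0,T]}u\|_X\les\|(u_0,u_1)\|_{\HH^{s_c}}+\int_0^T\|F(u(\tau))\|_{\dot H^{s_c-1}}\,d\tau\les1+T.
$$

\smallskip
\emph{iv. Energy.} The data are in $\HH^1$ and $F(u)\in L^\infty_tL^2_x$. Hence $\vec u\in C_t\HH^1$ and the energy identity for the linear equation holds:
$$
\tfrac12\|\vec u(T)\|_{\HH^1}^2-\tfrac12\|\vec u(0)\|_{\HH^1}^2=\pm\int_0^T\!\!\int_{\R^3}F(u)u_t\,dx\,dt .
$$
Since $C_N^N=\beta(1-\beta)\le1/4$, Hardy's inequality gives
\begin{equation}\label{hardy}
\int_{\R^3}|u|^{N+2}\,dx\le\int_{\R^3}\frac{u^2}{4|x|^2}\,dx\le\|\nabla u\|_2^2 ,
\end{equation}
so $E[u]$ is finite. The function $F(u)u_t=\partial_t|u|^{N+2}/(N+2)$ is integrable on $\R^3\times[0,T]$. Integrating it first in $t$ shows that $E[u](T)=E[u](0)$.

\smallskip
\emph{v. Scattering.} By \eqref{hardy}, $E[u]\ge\frac14\|\vec u(t)\|^2_{\HH^1}$ for either sign. Thus $\|\nabla u(t)\|_2$ and $\|u(t)\|_6$ are bounded. Together with $\|u(t)\|_\infty\les\jt^{-2/N}$, this gives
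\begin{align*}
\|u\|_{2N}^{2N}&\le\|u\|_\infty^{2N-6}\|u\|_6^6\les\jt^{-4+12/N},\\
\|F(u)\|_2&\le\|u\|_\infty^{N-2}\|u\|_6^3\les\jt^{-2+4/N},\\
\|\nabla F(u)\|_2&\les\|u\|_\infty^N\|\nabla u\|_2\les\jt^{-2}.
\end{align*}
For $N>4$ all three bounds are integrable in time. The first shows that $u\in L^{2N}_{t,x}$. The other two show that
$$
S(-t)\vec u(t)=(u_0,u_1)\pm\int_0^tS(-\tau)\big(0,F(u(\tau))\big)\,d\tau
$$
converges in $\HH^1\cap\HH^2$ as $t\to\infty$. This space embeds in $\HH^{s_c}$ because $1<s_c<2$.
\end{proof}

\begin{remark}\label{smooth}
If $N$ is not an even integer, part ii cannot hold for every $s$. Take $u_1=0$ and $u_0=\epsilon x_1\chi(|x|)$, with $\epsilon>0$ small and $\chi$ a smooth cutoff equal to $1$ near $0$. Suppose that $\|\vec u(t)\|_{\HH^s}$ were bounded on $[0,1]$ for every $s\ge1$. By uniqueness $u$ is odd in $x_1$, so $u=x_1h$, where $h$ is smooth in $x$ and positive near $(x,t)=(0,0)$. Near that point,
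$$
u_t(t)-\int_0^t\Delta u\,d\tau=\pm|x_1|^Nx_1\int_0^th^{N+1}\,d\tau .
$$
For small $t>0$ the left side is smooth in $x$ and the right side is not.
\end{remark}

\section{Large solutions to equation \eqref{nir}}\label{nirenberg}

\begin{proof}[Proof of Proposition \ref{quad}]
Extend $u_0(r)$ and $u_1(r)$ evenly to $\R$ and set
$$
g(\rho)=e^{-u_0(\rho)}\big(1-\rho u_0'(\rho)-\rho u_1(\rho)\big),\qquad
v(r,t)=\frac1{2r}\int_{t-r}^{t+r}g(\rho)\,d\rho .
$$
Then $v$ is the smooth radial free wave with data $(e^{-u_0},-e^{-u_0}u_1)$. The hypothesis says that $g>0$. So $v>0$, and $u=-\ln v$ is a global smooth solution of \eqref{nir}. The identity $(\partial_r\pm\partial_t)(rv)=g(t\pm r)$ becomes
\begin{equation}\label{null}
r(u_r\pm u_t)=1-g(t\pm r)/v(r,t),
\end{equation}
which gives $r(u_r+|u_t|)<1$.

Since $v$ is an average of $g$ and $v(0,t)=g(t)$, the solution $u$ is bounded exactly when $0<\inf g\le\sup g<\infty$. For bounded $u_0$ this is the stated pair of conditions. Under them $g$, and hence $v$, takes values in $[\epsilon e^{-\sup u_0},(1+M)e^{-\inf u_0}]$. This gives the bounds on $u$. It also places the right side of \eqref{null} in $[1-c_0,1-1/c_0]$, which gives the last two inequalities because $1-1/c_0\le c_0-1$.
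\end{proof}

\begin{thebibliography}{BeSo2}

\bibitem[Asa]{Asa} F.~Asakura, \emph{Existence of a global solution to a semi-linear wave equation with slowly decreasing initial data in three space dimensions}, Comm.\ Partial Differential Equations 11 (1986), pp.~1459--1487.

\bibitem[BeSo1]{BS0} M.~Beceanu, A.~Soffer, \emph{Large outgoing solutions to supercritical wave equations}, arXiv:1601.06335.

\bibitem[BeSo2]{BS} M.~Beceanu, A.~Soffer, \emph{A positivity criterion for the wave equation and global existence of large solutions}, arXiv:1605.07713.

\bibitem[DWZ]{DWZ} S.~Dong, Z.~Wyatt, J.~Zhao, \emph{Global dynamics of a supercritical wave equation in a large data regime}, arXiv:2605.15662.

\bibitem[DuRo]{DR} T.~Duyckaerts, T.~Roy, \emph{Blow-up of the critical Sobolev norm for nonscattering radial solutions of supercritical wave equations on $\R^3$}, Bull.\ Soc.\ Math.\ France 145 (2017), pp.~503--573.

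\bibitem[Joh]{Joh} F.~John, \emph{Blow-up of solutions of nonlinear wave equations in three space dimensions}, Manuscripta Math.\ 28 (1979), pp.~235--268.

\bibitem[Kel]{Kel} J.~Keller, \emph{On solutions of nonlinear wave equations}, Comm.\ Pure Appl.\ Math.\ 10 (1957), pp.~523--530.

\bibitem[Kla]{Kla} S.~Klainerman, \emph{Global existence for nonlinear wave equations}, Comm.\ Pure Appl.\ Math.\ 33 (1980), pp.~43--101.

\bibitem[KrSc]{KS} J.~Krieger, W.~Schlag, \emph{Large global solutions for energy supercritical nonlinear wave equations on $\R^{3+1}$}, J.\ Anal.\ Math.\ 133 (2017), pp.~91--131.

\bibitem[Kum]{Kum} P.~Kumlin, \emph{A note on existence of global classical solutions to nonlinear wave equations}, Ark.\ Mat.\ 26 (1988), doi:10.1007/BF02386113.

\bibitem[RuSi]{RS} T.~Runst, W.~Sickel, \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}, de Gruyter, Berlin, 1996.

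\end{thebibliography}
\end{document}
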